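# Minimum Fundamental Cycle Bases Are Hard to Find in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every spanning tree of a graph determines a basis of its cycle space, with one cycle for each non-tree edge. Minimizing the total length of these cycles is the same as minimizing the average stretch of the tree. The problem has been known to be NP-hard since 1982, but the planar case has resisted classification. We settle it by showing that the problem is NP-complete even on unweighted bipartite planar graphs of maximum degree three.

We also prove that on planar graphs the problem is W[1]-hard parameterized by pathwidth. Under the Exponential Time Hypothesis, it cannot be solved in time $f(p)\cdot |V|^{o(p)}$ on planar graphs of pathwidth $p$. Hence the exponent of the known dynamic programming algorithm for bounded treewidth is optimal up to a constant factor.

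## 1 Introduction

A spanning tree $T$ of a graph $G$ supplies a detour for every edge outside $T$. The edge and its detour form a *fundamental cycle*, and the total length of these cycles measures how well $T$ represents $G$. Finding a tree that minimizes this total is the Minimum (Strictly) Fundamental Cycle Basis problem, or MFCB. It arises in the analysis of electrical networks and in periodic scheduling [11]. It is also the exact optimization problem behind the low-stretch spanning trees of Alon, Karp, Peleg and West [2].

Deo, Prabhu and Krishnamoorthy proved MFCB NP-complete in 1982 [6], and Galbiati, Rizzi and Amaldi proved it APX-hard [9]. These results concern general graphs. Planar graphs are the natural next case, and they provide the standard benchmark instances [12]. Yet, to our knowledge, neither a polynomial-time algorithm nor a hardness proof was known for them.

A second gap concerns graphs of small width. Borradaile, Chambers, Eppstein, Maxwell and Nayyeri [3] solved MFCB in time $f(w)\cdot|V|^{O(w)}$ on graphs of treewidth $w$. This leaves open whether the width can be removed from the exponent.

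**Contribution.** We answer both questions. MFCB is NP-complete on bipartite planar graphs of maximum degree three (Theorem 2), and the degree bound is best possible. On planar graphs it is also W[1]-hard parameterized by pathwidth, and under the Exponential Time Hypothesis the exponent in [3] is optimal up to a constant factor (Theorem 1).

The obstacle to a planar reduction is that the tree itself has to reach every gadget, and its paths cut across any signal one would like to send between gadgets. We therefore let the tree carry the signals as distances. Our gadgets have a fixed length from end to end, so a fundamental cycle passing through a gadget is unaffected by the choice made there. A cycle entering through a designated terminal sees that choice as a number. The objective can then charge the squared difference of two such numbers, which lets us simulate a planar constraint system.

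**Related Work.** If the basis need not come from a spanning tree, a minimum cycle basis can be found in polynomial time [10], and in near-linear time in planar graphs [4]. MFCB is solvable in polynomial time on polygonal 2-trees [14]. Every graph has a spanning tree of average stretch $O(\log |V|\log\log |V|)$ [1].

The closest planar hardness results concern different objectives. Fekete and Kremer [8] proved that minimizing the *maximum* stretch is NP-hard on planar graphs. Eppstein, McCarthy and Parrish [7] proved hardness of finding a fundamental cycle basis whose cycles all contain a given edge. Our reduction starts from Marx's Grid Tiling problem [13]. Simulating weights by parallel paths and replacing vertices by walls are standard devices; we prove the versions we need.

## 2 Preliminaries

We write $[N]=\{0,1,\dots,N\}$. Inputs of MFCB are simple, connected and unweighted. For a spanning tree $T$ and an edge $e=uv$, let $d_T(e)=d_T(u,v)$ be the distance from $u$ to $v$ in $T$, and put
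$$\operatorname{fcb}(T)=\sum_{e\in E(G)\setminus E(T)}\bigl(d_T(e)+1\bigr).$$

> **Minimum Fundamental Cycle Basis (MFCB)**
> *Input:* A graph $G$ and an integer $b$.
> *Question:* Does $G$ have a spanning tree $T$ with $\operatorname{fcb}(T)\le b$?

The problem clearly belongs to NP. The *total stretch* $\sum_{e\in E(G)}d_T(e)$ equals $\operatorname{fcb}(T)+2(|V(G)|-1)-|E(G)|$. By double counting, it also equals the total size of the fundamental cuts of $T$. Our results therefore apply to both of these objectives as well.

### 2.1 Pathwidth

A *path decomposition* of $G$ is a sequence of vertex sets, called *bags*, such that every edge lies in some bag and every vertex lies in a nonempty interval of bags. Its *width* is one less than the size of a largest bag. The *pathwidth* of $G$ is the minimum possible width, and it is an upper bound on the treewidth.

### 2.2 Grid Tiling

For parameterized complexity and the Exponential Time Hypothesis (ETH), see [5].

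> **Grid Tiling**
> *Input:* Integers $k,n$ and nonempty sets $S_{i,j}\subseteq\{1,\dots,n\}^2$ for $1\le i,j\le k$.
> *Question:* Can one choose $s_{i,j}\in S_{i,j}$ so that $s_{i-1,j}$ and $s_{i,j}$ always agree in the first coordinate, and $s_{i,j}$ and $s_{i,j+1}$ always agree in the second?

**Proposition 1** ([13], [5, Theorem 14.28]). *Grid Tiling is W[1]-hard parameterized by $k$. Unless ETH fails, it has no algorithm running in time $f(k)\,n^{o(k)}$ for any computable function $f$.*

The proof is a polynomial-time reduction from Clique, so Grid Tiling is also NP-hard. We may assume $2\le k\le n$.

## 3 Lengths and Weights

It is convenient to work with a weighted problem. Suppose each edge $e$ of a graph $H$ has an integer *length* $\ell(e)\ge1$ and an integer *weight* $\mu(e)\ge0$. Distances in $H$ and its subgraphs are measured with $\ell$, and a spanning tree has cost
$$\operatorname{cost}(T)=\sum_{e\in E(H)}\mu(e)\,d_T(e).$$

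> **Weighted Stretch Tree**
> *Input:* A connected graph $H$ with lengths and weights given in unary, and an integer $b$.
> *Question:* Does $H$ have a spanning tree $T$ with $\operatorname{cost}(T)\le b$?

**Lemma 1.** *An instance $(H,\ell,\mu,b)$ can be transformed in polynomial time into an equivalent MFCB instance $(G,b')$ with $G$ bipartite. If $H$ is planar, so is $G$, and the pathwidth of $G$ exceeds that of $H$ by at most two.*

*Proof.* Let $H$ have $m$ edges of total length $L$, and put $M=(m+2)L+1$. Obtain $G$ by replacing every edge $e$ with $M\mu(e)+1$ internally disjoint paths of $2\ell(e)$ edges each. The graph $G$ is simple and bipartite, and planarity is preserved. To extend a path decomposition to a new path, take a bag containing both of its ends. Insert copies of this bag, each enlarged by two consecutive vertices of the path.

A spanning tree $T'$ of $G$ omits at most one edge from each new path, and it contains at most one complete path for each $e$. The edges $e$ that have a complete path form a spanning tree $T$ of $H$, and every spanning tree of $H$ arises in this way.

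An incomplete path belonging to $e$ contributes one fundamental cycle, of length $2\ell(e)+2d_T(e)$. Since $d_T(e)=\ell(e)$ for $e\in E(T)$, we obtain
$$\tfrac12\operatorname{fcb}(T')=\sum_{e}\bigl(M\mu(e)+1\bigr)\bigl(\ell(e)+d_T(e)\bigr)-2\ell(T)=K+M\operatorname{cost}(T)+\rho(T),$$
where $K=\sum_e(M\mu(e)+1)\ell(e)$ and $\rho(T)=\sum_e d_T(e)-2\ell(T)$.

We have $-2L\le\rho(T)\le mL$. By the choice of $M$, it follows that $\operatorname{cost}(T)\le b$ if and only if $\operatorname{fcb}(T')\le b':=2(K+Mb+mL)$. ∎

## 4 Hardness on Planar Graphs of Small Pathwidth

**Lemma 2.** *A Grid Tiling instance can be transformed in polynomial time into an equivalent instance of Weighted Stretch Tree whose graph is planar and has pathwidth $O(k)$.*

Together with Proposition 1 and Lemma 1, this gives our first theorem.

**Theorem 1.** *On bipartite planar graphs, MFCB is NP-complete and is W[1]-hard parameterized by pathwidth. Unless ETH fails, it cannot be solved in time $f(p)\,|V|^{o(p)}$ on such graphs of pathwidth at most $p$, for any computable function $f$.*

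The rest of this section proves Lemma 2. Put $N=n^2-1$ and identify $\{1,\dots,n\}^2$ with $[N]$ by a fixed bijection. Thus each $S_{i,j}$ is a subset of $[N]$, and each $z\in[N]$ has a first and a second coordinate.

### 4.1 Gadgets

A *gadget* is a multigraph with two kinds of edges, *rigid edges* and *options*. Rigid edges have length 1. They form a spanning forest with exactly two components, and every option joins these two components. Choosing one option therefore yields a spanning tree of the gadget.

A gadget also has an *entry*, an *exit*, a *left terminal* and a *right terminal*. Each option has a *left value* and a *right value*, both in $[N]$. We use the following gadgets.

**Ladders.** Let $\emptyset\neq Z\subseteq[N]$. Take two rigid paths $a_0\dots a_N$ and $b_0\dots b_N$, with the first drawn above the second. For each $z\in Z$, add the option $a_zb_z$, with length 1, left value $z$ and right value $N-z$. A ladder on $Z$ comes in two forms:

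| | entry | exit | left terminal | right terminal |
|---|---|---|---|---|
| rising | $b_0$ | $a_N$ | $a_0$ (top) | $b_N$ (bottom) |
| falling | $a_0$ | $b_N$ | $b_0$ (bottom) | $a_N$ (top) |

**Fans.** Let $\emptyset\ne Q\subseteq[N]^2$. The fan on $Q$ consists of a rigid path $c_0\dots c_{2N}$ and one further vertex $t$ drawn above it. The entry is $c_0$, the exit is $c_{2N}$, and $t$ is both the left and the right terminal. For each $(x,y)\in Q$, add an option from $t$ to $c_{N+x-y}$, with length $1+x+y$, left value $x$ and right value $y$. Parallel options are allowed.

Each gadget can be drawn in a disk with the entry at its leftmost point and the exit at its rightmost point. The terminals lie on the top or bottom boundary as indicated.

**Observation 1.** *For every gadget there are constants $\alpha,\beta\geq 0$ with the following property. In the spanning tree given by an option with left value $x$ and right value $y$:*

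1. *the distance from the entry to the exit is $\alpha$;*
2. *the distance from the entry to the left terminal is $\beta+2x$;*
3. *the distance from the right terminal to the exit is $\beta+2y$.*

*Proof.* For a ladder with option $a_zb_z$, the three distances are $N+1$, $1+2z$ and $1+2(N-z)$. For a fan they are $2N$, then $(1+x+y)+(N+x-y)=N+1+2x$, and finally $(1+x+y)+(N-x+y)=N+1+2y$. ∎

### 4.2 The Frame

For $1\le i,j\le k$, create the following gadgets:

- $A_{i,j}$, the rising ladder on $S_{i,j}$;
- $B_{i,j}$, the falling ladder on $\{N-z: z\in S_{i,j}\}$;
- if $j<k$, the fan $R_{i,j}$ on all pairs $(z,z')$ such that $z\in S_{i,j}$ and $z'\in S_{i,j+1}$ agree in the second coordinate;
- if $i>1$, the fan $U_{i,j}$ on all pairs $(N-z,z')$ such that $z\in S_{i-1,j}$ and $z'\in S_{i,j}$ agree in the first coordinate.

If some fan would have no options, the Grid Tiling instance has no solution, and we output a fixed no-instance.

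*Row $i$* consists of $U_{i,1}$ followed by the blocks
$$A_{i,j},\quad U_{i,j+1},\quad B_{i,j},\quad R_{i,j}\qquad(j=1,\dots,k),$$
with undefined gadgets omitted. Identify the exit of each gadget with the entry of the next gadget in its row. For each $i<k$, join the first entries of rows $i$ and $i+1$ by a rigid edge. We call the resulting multigraph the *frame*.

A *selection* $\sigma$ consists of one option from each gadget. The rigid edges together with $\sigma$ form a spanning tree of the frame, whose distance function we denote by $d_\sigma$.

Next we specify pairs of terminals, called *links*. These are not edges of the frame. A *horizontal link* $(X,Y)$ pairs the right terminal of $X$ with the left terminal of a later gadget $Y$ in the same row. The horizontal links are
$$(A_{i,j},B_{i,j}),\qquad(B_{i,j},R_{i,j}),\qquad(R_{i,j},A_{i,j+1}),\qquad(U_{i,j},A_{i,j}),$$
whenever both gadgets exist. For $i>1$, a *vertical link* pairs the left terminal of $B_{i-1,j}$ with the left terminal of $U_{i,j}$.

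```
            to B[i-1,j+1]
                  |
                  |.--------------------------------.
                  ||           .--------..--------. |
                  ||           |        ||        | |
  ... A[i,j] == U[i,j+1] == B[i,j] == R[i,j] == A[i,j+1] ...
         |                    ||
         '--------------------'|
                               |
                          to U[i+1,j]
```
*Figure 1. Part of row $i$ and its links.*

**Observation 2.** *The frame can be drawn in the plane together with one curve for each link, without crossings.*

*Proof.* Draw the rows one below another, with the edges joining them at the far left. Draw the links $(A_{i,j},B_{i,j})$ below row $i$ and the other horizontal links above it, as in Figure 1.

The only nesting is that $(U_{i,j+1},A_{i,j+1})$ encloses $(B_{i,j},R_{i,j})$ and $(R_{i,j},A_{i,j+1})$. In particular, no link encloses the terminal of a fan $U_{i,j}$ or the left terminal of a ladder $B_{i,j}$. The vertical links between two consecutive rows meet both rows in the same left-to-right order, so they can be added without crossings. ∎

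Under a selection, each end of a link *reads* a value. At a left terminal it reads the left value of the option selected in that gadget, and at a right terminal it reads the right value. Write $x_\lambda(\sigma)$ and $y_\lambda(\sigma)$ for the two values read by link $\lambda$, and set
$$\Phi(\sigma)=\sum_\lambda\bigl(x_\lambda(\sigma)-y_\lambda(\sigma)\bigr)^2 .$$

**Lemma 3.** *The Grid Tiling instance has a solution if and only if $\Phi(\sigma)=0$ for some selection $\sigma$.*

*Proof.* Suppose $\Phi(\sigma)=0$, and let $s_{i,j}\in S_{i,j}$ be the left value selected in $A_{i,j}$. The right value selected in $A_{i,j}$ is then $N-s_{i,j}$. By the link $(A_{i,j},B_{i,j})$, the option selected in $B_{i,j}$ has left value $N-s_{i,j}$ and hence right value $s_{i,j}$.

The remaining links force $R_{i,j}$ to select $(s_{i,j},s_{i,j+1})$ and $U_{i,j}$ to select $(N-s_{i-1,j},s_{i,j})$. By the definition of the fans, the $s_{i,j}$ form a solution.

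Conversely, given a solution, all the options just described exist. Selecting them gives $\Phi=0$. ∎

### 4.3 The Weighted Instance

We now turn the frame into a graph $H$ whose cheap spanning trees correspond to selections with $\Phi=0$.

**Prices.** Let $o$ be an option of a gadget $X$. For each link end at $X$, let $v$ be the value it reads when $o$ is selected. The *price* $\pi(o)$ is the sum of
$$2(N-v)^2+(N-v)$$
over these link ends. A gadget has at most three link ends, so $0\le\pi(o)\le 9N^2$.

Let $\mathcal O$ be the set of options, $g$ the number of gadgets, and $L$ the total length of the frame. Put
$$P=9N^2+1,\qquad \Lambda=LP|\mathcal O|+1 .$$

**Stems and tips.** Replace each option $o=p_oq_o$ by a path $p_o\,r_o\,q_o$ through a new vertex $r_o$.

- The *stem* $p_or_o$ has length $\Lambda$.
- The *tip* $r_oq_o$ has the length of $o$ and weight $P-\pi(o)\ge1$.

Rigid edges and stems together are called *fixed edges*. For a selection $\sigma$, let $T_\sigma$ consist of all fixed edges and the tips of the options in $\sigma$. This is a spanning tree of the graph built so far.

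Deleting the options of one gadget splits the frame into two components. The tree path between two frame vertices uses the selected option of that gadget exactly when the two vertices lie in different components. Hence the number of options on the path does not depend on $\sigma$. Consequently, for frame vertices $p,q$, the difference $d_{T_\sigma}(p,q)-d_\sigma(p,q)$ is a nonnegative constant.

Now consider the tree path between the ends of a link.

- For a horizontal link $(X,Y)$, it runs from the right terminal of $X$ to the exit of $X$. It then traverses complete gadgets, and finally runs from the entry of $Y$ to its left terminal.
- For a vertical link, it runs from each of the two left terminals to the entry of its gadget. From there it traverses complete gadgets to the start of the row, and the two starts are joined by a rigid edge.

By Observation 1, each link $\lambda$ with ends $p,q$ therefore has a constant $c_\lambda\ge0$ such that
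$$d_{T_\sigma}(p,q)=c_\lambda+2\bigl(x_\lambda(\sigma)+y_\lambda(\sigma)\bigr)\qquad\text{for every selection }\sigma. \tag{1}$$
It can be computed from any one selection. Define
$$C=\sum_{o\in\mathcal O}\bigl(P-\pi(o)\bigr)-gP+(2N+1)\sum_\lambda(c_\lambda+2N),\qquad \Gamma=2\Lambda(|C|+1).$$
Give every fixed edge weight $\Gamma$.

**Hinges.** For each link $\lambda$ with ends $p,q$ and each $\theta\in[2N]$, add a new vertex $h_{\lambda,\theta}$, called a *hinge*, with two edges:

- an edge to $p$ of length $\Gamma+c_\lambda+2\theta$ and weight $2\Lambda$;
- an edge to $q$ of length $\Gamma$ and weight $0$.

This completes $H$. Let $L_{\mathrm{fix}}$ be the total length of the fixed edges and $\eta$ the number of hinges. Set
$$b_0=\Gamma L_{\mathrm{fix}}+2\Lambda\Gamma\eta,\qquad b=b_0+2\Lambda C+\Lambda .$$

The size of $H$ and all of these numbers are polynomial in $n$ and $k$. The hinges of a link can be drawn side by side along its curve, so $H$ is planar by Observation 2.

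### 4.4 Correctness

Call a spanning tree of $H$ *canonical* if it is obtained from some $T_\sigma$ by attaching every hinge as a leaf.

**Lemma 4.** *Every spanning tree $T$ of $H$ with $\operatorname{cost}(T)\le b$ is canonical.*

*Proof.* We first claim that if $e$ is a fixed edge, then every other path between its ends has length at least $\ell(e)+1$. For a rigid edge this holds because $\ell(e)=1$ and $H$ is simple. For a stem $p_or_o$, such a path uses the tip $r_oq_o$ and a path from $q_o$ to $p_o$ avoiding $r_o$. The latter contains another stem of the same gadget or passes through a hinge, so its length is at least $\Lambda$. This proves the claim.

It follows that each fixed edge $e$ contributes at least $\Gamma\ell(e)$ to $\operatorname{cost}(T)$. Both edges at a hinge have length at least $\Gamma$, so each hinge contributes at least $2\Lambda\Gamma$. These lower bounds sum to $b_0$.

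If $T$ omits a fixed edge, the claim gives $\operatorname{cost}(T)\ge b_0+\Gamma>b$. So $T$ contains all fixed edges.

Suppose $T$ contains no tip of some gadget, and let $o$ be one of its options. The path in $T$ from $r_o$ to $q_o$ must pass through a hinge, so it has length at least $2\Gamma$. The tip $r_oq_o$ has positive weight, and thus $\operatorname{cost}(T)\ge b_0+2\Gamma>b$.

Hence $T$ contains $T_\sigma$ for some selection $\sigma$. This subtree already connects all vertices other than the hinges. Since $T$ is acyclic, it has no further tips and every hinge is a leaf. ∎

**Lemma 5.** *For every selection $\sigma$, the cheapest canonical tree containing $T_\sigma$ has cost*
$$b_0+2\Lambda\bigl(C+\Phi(\sigma)\bigr)+\varepsilon(\sigma),\qquad\text{where }0\le\varepsilon(\sigma)<\Lambda .$$

*Proof.* The fixed edges contribute exactly $\Gamma L_{\mathrm{fix}}$.

*Tips.* If $o\in\sigma$, the ends of its tip are at distance $d_\sigma(p_o,q_o)$. If $o\notin\sigma$, the path between them uses the stem of $o$ and the stem of the option selected in the same gadget. Its length is then $2\Lambda+d_\sigma(p_o,q_o)$. The tips therefore contribute
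$$2\Lambda\Bigl(\sum_{o\in\mathcal O}\bigl(P-\pi(o)\bigr)-gP+\sum_{o\in\sigma}\pi(o)\Bigr)+\varepsilon(\sigma), \tag{2}$$
where $\varepsilon(\sigma)=\sum_{o\in\mathcal O}(P-\pi(o))\,d_\sigma(p_o,q_o)$ lies between $0$ and $LP|\mathcal O|=\Lambda-1$.

*Hinges.* Fix a link $\lambda$ with ends $p,q$ that reads the values $x,y$. Hinges are leaves, so they can be attached independently of one another. Attaching $h_{\lambda,\theta}$ to $p$ costs $2\Lambda(\Gamma+c_\lambda+2\theta)$. By (1), attaching it to $q$ costs $2\Lambda(\Gamma+c_\lambda+2(x+y))$. The better choice costs
$$2\Lambda\bigl(\Gamma+c_\lambda+2\min\{\theta,x+y\}\bigr).$$
Write $\bar x=N-x$ and $\bar y=N-y$. Since $0\le x+y\le 2N$,
$$\sum_{\theta=0}^{2N}2\min\{\theta,x+y\}=2N(2N+1)-(\bar x+\bar y)(\bar x+\bar y+1).$$
Thus the hinges of $\lambda$ contribute
$$2\Lambda\Bigl((2N+1)(\Gamma+c_\lambda+2N)-(\bar x+\bar y)(\bar x+\bar y+1)\Bigr). \tag{3}$$

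By the definition of prices, $\lambda$ accounts for $2\bar x^2+\bar x+2\bar y^2+\bar y$ in the sum $\sum_{o\in\sigma}\pi(o)$. Moreover,
$$2\bar x^2+\bar x+2\bar y^2+\bar y-(\bar x+\bar y)(\bar x+\bar y+1)=(x-y)^2 .$$
Adding the contribution of the fixed edges, (2), and (3) over all links gives the stated cost. ∎

*Proof of Lemma 2.* By Lemma 5, a selection with $\Phi=0$ yields a tree of cost at most $b$. A canonical tree whose selection has $\Phi\ge1$ costs at least $b_0+2\Lambda C+2\Lambda>b$. Lemmas 3 and 4 now show that the two instances are equivalent.

It remains to bound the pathwidth. Call the entries, exits and terminals *special*, and let *column $j$* consist of the gadgets with second index $j$. Let $X_j$ be the set of special vertices of the gadgets in columns $j$ and $j+1$. Then $|X_j|\le 32k$.

Gadgets that share a vertex or a link lie in the same column or in adjacent columns. The edges between rows have both ends in $X_1$. Hence every special vertex lies in an interval of $X_1,\dots,X_k$. Also, the special vertices of any one gadget, link, or edge between rows lie in a common $X_j$.

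Each gadget, with its options subdivided, has a path decomposition of constant width, obtained by scanning its rigid paths from left to right. The hinges of a link can be placed in bags one at a time. Insert each of these decompositions next to an appropriate $X_j$, and add $X_j$ to all of its bags. The result is a path decomposition of $H$ of width $32k+O(1)$. ∎

## 5 Reducing the Maximum Degree

The graphs of Section 4 have vertices of large degree. If we drop the bound on pathwidth, we can replace these vertices by walls that no cheap spanning tree can tear apart.

**Lemma 6.** *An MFCB instance $(G,b)$ with $G$ planar can be transformed in polynomial time into an equivalent instance $(G',b')$ with $G'$ planar and of maximum degree at most three.*

*Proof.* We may assume that $G$ has an edge and that $1\le b\le|V(G)||E(G)|$. Put $s=b+1$.

For each $v\in V(G)$, create a *wall* $W_v$ on the vertices $(i,j)$ with $1\le i\le s$ and $1\le j\le 2(s+1)\deg(v)$. Join $(i,j)$ to $(i,j+1)$, and join $(i,j)$ to $(i+1,j)$ when $i+j$ is even, whenever these vertices exist.

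The vertices with a fixed $i$ induce a path, called a *row*. The vertices with $j\in\{2t-1,2t\}$ also induce a path, called the *$t$-th strip*. Every row meets every strip, and each strip separates the strips to its left from those to its right.

The *ports* of $W_v$ are the vertices $(1,2(s+1)t)$ for $1\le t\le\deg(v)$. They lie on the outer face of the wall and have degree at most two in it. Between any two ports there are at least $s$ strips.

Let $w$ be the total number of edges in all walls, and put
$$D=w^2+|E(G)|w+1,\qquad b'=D(b+1)-1 .$$
Assign the edges at $v$ to the ports of $W_v$ in their cyclic order in a planar embedding of $G$. For each edge $e$ of $G$, connect its two ports by a new path $P_e$ with $D$ edges. The resulting graph $G'$ is planar and has maximum degree at most three.

**From $G$ to $G'$.** Let $T$ be a spanning tree of $G$ with $\operatorname{fcb}(T)\le b$. Take a spanning tree of every wall, all of $P_e$ for $e\in E(T)$, and all but one edge of $P_e$ for $e\notin E(T)$. This gives a spanning tree $T'$ of $G'$.

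The fundamental cycles of wall edges have total length at most $w^2$. Each remaining cycle is at most $w$ longer than $D$ times the corresponding cycle of $T$. Hence $\operatorname{fcb}(T')\le Db+w^2+|E(G)|w=b'$.

**From $G'$ to $G$.** Let $T'$ be a spanning tree of $G'$ with $\operatorname{fcb}(T')\le b'$. Call the components of $T'[V(W_v)]$ the *pieces* of $W_v$. A wall edge is *torn* if its ends lie in different pieces. The fundamental cycle of a torn edge leaves the wall and so has length at least $D$. There are therefore at most $b<s$ torn edges.

Call a row or strip *intact* if it contains no torn edge. Every wall has an intact row and an intact strip. All its intact rows and strips consequently lie in a single piece, which we call the *main piece*.

Any two ports of a wall are separated by an intact strip, so a piece other than the main one contains at most one port. Since $T'$ is connected, it contains exactly one, say the port of $e$. For the same reason, $T'$ contains all of $P_e$, and the other end of $P_e$ lies in a main piece. Two non-main pieces of a wall are never adjacent, because an intact strip separates them. Every non-main piece is therefore joined by a torn edge to the main piece of its wall.

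Let $T$ consist of the edges $e$ of $G$ for which $P_e$ is contained in $T'$ and has both ends in main pieces. Incomplete paths and non-main pieces are dead ends in $T'$, so $T$ is a spanning tree of $G$. We assign to each $e=uv\notin E(T)$ an edge $f_e\notin E(T')$ as follows.

- If $P_e$ is not contained in $T'$, let $f_e$ be its missing edge. Both ends of $P_e$ then lie in main pieces.
- Otherwise, one end of $P_e$ lies in a non-main piece. Let $f_e$ be a torn edge from this piece to the main piece of its wall.

The edges $f_e$ are distinct. In both cases, the fundamental cycle of $f_e$ contains $P_e$, as well as $P_{e'}$ for every edge $e'$ on the $u$–$v$ path of $T$. It follows that
$$D\cdot\operatorname{fcb}(T)\le\operatorname{fcb}(T')<D(b+1),$$
and so $\operatorname{fcb}(T)\le b$. ∎

**Theorem 2.** *MFCB is NP-complete on bipartite planar graphs of maximum degree three.*

*Proof.* Combine Theorem 1 with Lemma 6, and then subdivide every edge once. The subdivision makes the graph bipartite and exactly doubles the optimum. ∎

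## 6 Conclusion

Finding a minimum fundamental cycle basis, or equivalently a spanning tree of minimum average stretch, is NP-complete on planar graphs for the smallest nontrivial degree bound. Planarity also does not allow the width to be removed from the exponent of the running time, unless FPT = W[1].

Our reductions create only an inverse-polynomial gap, so they leave open whether the planar problem has a polynomial-time approximation scheme. Theorem 1 uses unbounded degree and Theorem 2 uses unbounded treewidth. It would therefore also be interesting to determine whether MFCB is fixed-parameter tractable for the combined parameter of treewidth and maximum degree.
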